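# The reductive part of the centralizer of a $\mathbb C^+$-action on $\mathbb C^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stampfli showed that the centralizer of a non-trivial $\mathbb C^+$-action on $\mathbb C^3$, other than a translation, is the semi-direct product of its unipotent elements with an algebraic group $R$. We determine which groups $R$ occur. In rank two they are exactly the proper closed subgroups of $(\mathbb C^*)^2$, and in rank three exactly the finite ones. We also linearize every reductive group that normalizes an action obtained by local slice constructions. This covers all actions of rank at most two. As an application, every finite abelian group of automorphisms of $\mathbb C^3$ with a semi-invariant variable is linearizable.

## 1. Introduction

A unipotent automorphism of $\mathbb C^3$ is the time-one map of an algebraic $\mathbb C^+$-action. Equivalently, it is the exponential of a locally nilpotent derivation (LND) of $B=\mathbb C[x,y,z]$. Let $\mathbf u\ne\mathrm{id}$ be unipotent and not a translation. Stampfli [St] proved that the unipotent elements of its centralizer form a closed normal subgroup, and that
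$$\operatorname{Cent}(\mathbf u)=\operatorname{Cent}(\mathbf u)_u\rtimes R \tag{1}$$
for an algebraic group $R$ consisting of semi-simple elements. This leaves two questions. Which groups $R$ occur? Is $R$ linear in suitable coordinates?

In dimension two, every reductive group action is linearizable [Kam]. In dimension three, Kraft and Russell [KR] proved this for faithful actions of infinite reductive groups, and for actions that fix a variable. For $R$ the remaining case is therefore that of a finite group, and we will see that in rank three this is the only case.

Centralizers of LNDs have been studied further since [St]. Dasgupta and Gaifullin [DG] characterize the rank of an LND of $B$ by the LNDs commuting with it. Chunaev and Evdokimova [CE] prove that the maximal tori of a centralizer are conjugate when all commuting LNDs have the same kernel.

For modified translations, the first question reduces to automorphisms of the plane preserving a curve [St, BS]. We answer it in all other cases. We answer the second question for all actions reached by Freudenburg's local slice construction.

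## 2. Statement of the main results

Write $\mathbf u=\operatorname{Exp}(dD)$, where $D$ is an irreducible LND and $0\ne d\in A=\ker D$. The *rank* of $\mathbf u$, of $D$, or of $A$ is $3-j$, where $j$ is the largest number of members of a coordinate system that lie in $A$. Rank one means that $\mathbf u$ is a modified translation.

**Theorem 2.1.** *Let $\mathbf u$ have rank two or three, and let $R$ be as in (1).*

1. *Every reductive subgroup of $\operatorname{Cent}(\mathbf u)$ is conjugate in $\operatorname{Cent}(\mathbf u)$ to a subgroup of $R$.*
2. *In rank two, $R$ is isomorphic to a proper closed subgroup of $(\mathbb C^*)^2$.*
3. *In rank three, $R$ is isomorphic to a finite subgroup of $(\mathbb C^*)^2$, and $\operatorname{Cent}(\mathbf u)=\operatorname{Exp}(AD)\rtimes R$.*
4. *Every group allowed by 2 or 3 occurs in the corresponding rank.*

For the second theorem we recall the *local slice construction* [Fr1]. Suppose that $A=\mathbb C[f,g]$ and $D(r)=gP(f)\neq0$. Let $\phi$ be the minimal polynomial over $\mathbb C(f)$ of $r$ modulo $g$, and put $h=\phi(r)/g$. Then $B\cap\mathbb C(f)[h]$ is again the kernel of an LND. We call $A$, or $\mathbf u$, *accessible* if finitely many such steps join $A$ to a kernel of rank one. Every kernel of rank at most two is accessible (§5.1).

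**Theorem 2.2.** *A reductive subgroup of $\operatorname{Aut}(\mathbb C^3)$ that preserves an accessible kernel $A$ is linearizable. If $A$ has rank at least two, the subgroup is conjugate to a group of diagonal matrices. In particular, this applies to $R$ whenever $\mathbf u$ is accessible.*

One would like to drop accessibility in rank three. We do not achieve this. It would follow from the connectedness of Freudenburg's graph of kernels, a question discussed in [Fr1, Da2]. Theorem 2.1 needs no such hypothesis.

Both proofs start from the plinth divisor. In rank three we show that it consists of parallel lines and one transversal line, and that symmetries preserve the transversal line. This gives Theorem 2.1. For Theorem 2.2 we replace an arbitrary sequence of local slice constructions by one that lowers intrinsic degrees. Such steps can be made equivariant by averaging.

### 2.1. Applications

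Kraft and Russell conjectured that a reductive action on $\mathbb C^3$ normalizing a variable is linearizable [KR, §1.3 of the arXiv version]. Since they settle infinite groups, the next result gives the conjecture for all commutative groups.

**Corollary 2.3.** *A finite abelian subgroup of $\operatorname{Aut}(\mathbb C^3)$ is linearizable if and only if it has a semi-invariant variable.*

## 3. Some elementary facts

Automorphisms act on $B$, and $\omega=dx\wedge dy\wedge dz$. A *kernel* is the kernel $A$ of an irreducible LND $D$ of $B$. We use the following known facts.

- $A$ is factorially closed in $B$ and is a polynomial ring $\mathbb C[f,g]$. Up to a scalar, $D$ is given by $df\wedge dg\wedge db=D(b)\,\omega$. Every LND has divergence zero [Fr2].
- The plinth ideal $A\cap D(B)$ is principal [DK]. We fix a generator $a$ and $s\in B$ with $D(s)=a$. Then $B_a=A_a[s]$ and $\ker D^2=A\oplus As$.
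- The rank is one if and only if $a$ is constant. It is two if and only if $a$ is a non-constant polynomial in a variable $f$ of $A$. In that case $f$ is a variable of $B$ [St, §5.3].

Since $A$ is factorially closed, the fibres of $\pi\colon\mathbb C^3\to\operatorname{Spec}A$ have dimension at most one, and a prime $p\in A$ stays prime in $B$. Let $L_p$ be the algebraic closure of $\operatorname{Frac}(A/p)$ in $\operatorname{Frac}(B/p)$, and let $m_p$ be its degree. The derivation $D$ is non-zero modulo $p$. So its kernel there is $L_p\cap B/p$, and the generic fibre of $\pi$ over $V(p)$ is an affine line over $L_p$.

If $p\nmid a$, then $m_p=1$. If $p\mid a$, then $s$ modulo $p$ lies in $L_p$ and has degree at least two. Indeed, a relation $a_1s+a_0\in pB$ with $a_i\in A$ and $p\nmid a_1$ would put $a_1a/p$ in the plinth ideal. Thus
$$m_p\ge2\iff p\mid a. \tag{2}$$

We also use a standard criterion. Let $B'\subseteq B''$ be domains that agree after inverting $q_1,\dots,q_k\in B'$. If all maps $B'/q_i\to B''/q_i$ are injective, then $B'=B''$.

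## 4. The plinth divisor

### 4.1. A finite projection

For a prime $p\mid a$, let $\Gamma_p$ be the normalization of $V(p)$, and let $Z_p$ be its normalization in $L_p$. A branch $b$ of $V(a)$ at a point $y$ is a point of some $\Gamma_p$ over $y$. Let $n_b$ be the number of points of $Z_p$ over $b$. Let $N_y$ be the number of irreducible components of $\pi^{-1}(y)$.

The Euler characteristic count below is in the spirit of [Ka].

**Proposition 4.1.** *There is $\tau\in B$ such that $B$ is finite over $A[\tau]$. Moreover, $\chi(Z_p)=\chi(\Gamma_p)$ for all $p\mid a$, and for all $y$,*
$$N_y=1+\sum_{b\text{ at }y}(n_b-1). \tag{3}$$

*Proof. Step 1: a local inequality.* Let $A^h$ be the henselization of $A$ at $y$. Put $U=\operatorname{Spec}A^h$, $B^h=B\otimes_AA^h$ and $X=\operatorname{Spec}B^h$. Since $B^h_a=A^h_a[s]$ is factorial, $\operatorname{Cl}(X)$ is generated by the components of $\operatorname{div}(a)$. There are $n_b$ of them over a branch $b$, and the equation of $b$ gives a relation among these. Hence
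$$\operatorname{rk}\operatorname{Cl}(X)\le\sum_b(n_b-1).$$

On each component $\ell_i$ of $\pi^{-1}(y)$, choose a point $x_i$ lying on no other component. Choose a hypersurface through $x_i$ that does not contain $\ell_i$. As $A^h$ is henselian, the connected component $H_i$ of this hypersurface at $x_i$ is finite over $U$ and meets the closed fibre only in $x_i$. The $H_i$ are disjoint.

Suppose that $\sum k_iH_i=\operatorname{div}(t)\ne0$. After inverting $t$ if necessary, $t$ does not vanish at the point $s=\infty$ of the generic fibre. We claim that $B^h$ is finite over $A^h[t]$ and that all $k_i$ are positive.

Let $\bar X$ be the normalization of $U\times\mathbb P^1$ in $\operatorname{Frac}B^h$, and let $j\colon X\to\bar X$ be the birational morphism given by $(\pi,t)$. Let $H_+$ be the union of the $H_i$ with $k_i>0$. The quasi-finite locus $V$ of $j$ contains $H_+$ and the generic fibre. By Zariski's Main Theorem, $j$ is an isomorphism over the open set $j(V)$.

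By going-down, every component of $\{t=0\}\subset\bar X$ dominates $U$. So $\{t=0\}$ equals the closed set $j(H_+)$. Again by going-down, every component of the closed fibre $\bar X_y$ maps onto $\mathbb P^1$. Hence it meets $j(H_+)$.

If $k_i<0$, the closure of $j(\ell_i)$ is such a component. Then $\ell_i$ meets $H_+$, which is false. Thus $t\in B^h$.

The set $\bar X\setminus j(V)$ has finite closed fibre, so it is finite over $U$. Its generic fibre is the point $s=\infty$, where $t=\infty$. It therefore has codimension at least two in the normal affine scheme $\bar X\setminus\{t=\infty\}$. It follows that $B^h$ is the integral closure of $A^h[t]$. In particular $t$ vanishes somewhere on each $\ell_i$, which proves the claim.

Every non-zero relation among the $H_i$ thus has all coefficients non-zero, so the relations have rank at most one. We obtain
$$\chi(\pi^{-1}(y))\le N_y\le1+\sum_b(n_b-1). \tag{4}$$
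If the second inequality is an equality, then a non-zero relation exists.

*Step 2: equality.* Both inequalities in (4) are equalities for all but finitely many $y$. Integrating with respect to the Euler characteristic gives
$$1=\chi(\mathbb C^3)\le1+\sum_{p\mid a}\bigl(\chi(Z_p)-\chi(\Gamma_p)\bigr),$$
with equality only if (4) is an equality everywhere. But $\chi(Z_p)\le\min(1,m_p\chi(\Gamma_p))\le\chi(\Gamma_p)$. This proves both numerical statements. It also provides an element $t$ as above at every $y$.

*Step 3: globalization.* Let $\operatorname{lc}(b)$ be the leading coefficient of $b$ as a polynomial in $s$. For $b\in B^h$, the norm of $b$ lies in $A^h[t]$. Its leading coefficient shows that
$$\operatorname{lc}(b)^{\deg_st}\in\operatorname{lc}(t)^{\deg_sb}A^h. \tag{5}$$

Let $I_j$ be the fractional ideal of coefficients of $s^j$ in elements of $\ker D^{j+1}$. Its formation commutes with flat base change. For a prime $p\in A$ put $\nu_p=\sup_{j\ge1}(-\operatorname{ord}_pI_j/j)$, which is zero unless $p\mid a$. By (5), whenever $\deg_st$ divides $j$, the ideal $I_j$ is principal at $y$ and has order $-j\nu_p$ along every $p$ through $y$. In particular the $\nu_p$ are rational.

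For $j$ clearing their denominators, put $J_j=I_j\prod p^{j\nu_p}\subseteq A$. Then $J_iJ_j\subseteq J_{i+j}$, and the $J_j$ have no common zero. By quasi-compactness, $J_n=A$ for some $n$. So there is $\tau\in B$ with $\deg_s\tau=n$ and $\operatorname{lc}(\tau)=1/c$, where $c=\prod p^{n\nu_p}$. It satisfies
$$\operatorname{lc}(b)^n\in c^{-\deg_sb}A\qquad(0\ne b\in B). \tag{6}$$

Let $\operatorname{gr}B\subset A_a[s]$ be the ring spanned by the leading terms of elements of $B$. By (6) it is integral, hence finite, over $A[s^n/c]$. So $B$ is finite over $A[\tau]$. ∎

Write $c\tau=T(s)$ with $T$ monic. Since $T(X)-c\tau$ is the minimal polynomial of $s$ over $A[\tau]$, we have $T\in A[X]$. For $p\mid a$, let $\phi_p$ be the minimal polynomial of $s$ modulo $p$ over $\operatorname{Frac}(A/p)$.

**Corollary 4.2.**

1. *$c^2$ divides $a^n$. Hence $a^{\deg_sb}\operatorname{lc}(b)^2\in A$ for all $0\ne b\in B$.*
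2. *Let $p\mid a$ and $V(p)\simeq\mathbb C$. Then $Z_p\simeq\mathbb C$, the elements of $L_p\cap B/p$ are integral over $A/p$, and $T$ modulo $p$ is a power of $\phi_p$.*

*Proof.* Let $p\mid a$. Modulo $p$, the element $\tau$ is transcendental over $A/p$ while $s$ is algebraic. So $p\mid c$, and $s$ is a root of $T$ modulo $p$. Its multiplicity $j$ is at most $n/2$, because $\deg\phi_p\ge2$. Now $cD^j(\tau)=a^jT^{(j)}(s)$ and $p\nmid T^{(j)}(s)$. This gives $c^2\mid a^n$, and the rest of 1 follows from (6).

In 2 we have $\chi(Z_p)=1$, so $Z_p\simeq\mathbb C$. An element of $L_p$ that is integral over $(A/p)[\tau]$ is integral over $A/p$. Finally, $B$ is Cohen–Macaulay, hence projective over $A[\tau]$. So $T$ modulo $p$ is the characteristic polynomial of $s$ on the domain $B/p$. ∎

### 4.2. The shape of the plinth divisor

**Lemma 4.3.** *Let $A=\mathbb C[f,g]$.*

1. *If a prime $p=P_1(f)g+P_0(f)$ with $P_1\ne0$ divides $a$, then $P_1$ is constant.*
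2. *If $a=fg$, then $\deg\phi_f\ne\deg\phi_g$.*

*Proof.* Let $q_1,q_2\in A$ be non-associate primes such that $q_1$ is not an $m$-th power in $\operatorname{Frac}(A/q_2)$. We first show that $q_1$ and $q_2$ cannot both be $m$-th powers, in $L_{q_2}$ and $L_{q_1}$ respectively.

The symbol $(q_1,q_2)_m\in\operatorname{Br}(\operatorname{Frac}A)$ has non-zero residue at $q_2$. It stays non-zero over $\operatorname{Frac}B=(\operatorname{Frac}A)(s)$. If both were $m$-th powers, all its residues on $\mathbb C^3$ would vanish. This contradicts purity and $\operatorname{Br}(\mathbb C^3)=0$; see [CS].

(1) Here $\Gamma_p=\mathbb C\setminus V(P_1)$, and $\chi(\Gamma_p)=\chi(Z_p)\le m_p\chi(\Gamma_p)$ with $m_p\ge2$. If $P_1$ is non-constant, it therefore has a single root, say $0$, and $Z_p\to\Gamma_p$ is unramified. Then $f$ is an $m_p$-th power in $L_p$, while $p$ is a non-zero constant modulo $f$. This was just excluded.

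(2) Suppose both degrees equal $m$. By Corollary 4.2, $\phi_f\in\mathbb C[g][X]$ and $\phi_g\in\mathbb C[f][X]$ specialize to the same polynomial $\phi_0$ at the origin. Put $\Phi=\phi_f+\phi_g-\phi_0$ and $w=\Phi(s)/(fg)\in B$.

Since $D(w)=\Phi'(s)$ is non-zero modulo $f$ and modulo $g$, the element $w$ is transcendental over $A[s]$ modulo each of them. The criterion of §3 gives $B=A[s,w]$.

Hence $N_0$ is the number of distinct roots of $\phi_0$. Both branches at the origin have $n_b\ge N_0$, so (3) forces $n_b=1$ for both. Thus $g$ is a polynomial of degree $m$ with a single zero on $Z_f\simeq\mathbb C$. So $g$ is an $m$-th power in $L_f$. Likewise $f$ is an $m$-th power in $L_g$, a contradiction. ∎

The next proof uses Makar-Limanov's passage to the leading part of an LND [ML].

**Proposition 4.4.** *If $A$ has rank three, then $A=\mathbb C[f,g]$ with $a=gP(f)$ and $\deg P\ge1$.*

*Proof.* Some partial derivative $E$ does not preserve $A$, for otherwise $A$ would contain a polynomial of degree one. Grade $A_a[s]$ by the degree in $s$. The top component $\delta$ of $E$ has degree $e\ge1$ and restricts to an LND of $\operatorname{gr}B$. So $\operatorname{gr}B\subset L[t]$ and $\delta=d/dt$, where $L$ is the fraction field of its kernel.

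Put $\bar\tau=s^n/c$. By (6), every homogeneous $b\in\operatorname{gr}B$ satisfies $b^n\in\bar\tau^{\deg_sb}A$. If $\delta\bar\tau\ne0$, then taking $b=\delta\bar\tau$ gives
$$n(\deg_t\bar\tau-1)\ge(n+e)\deg_t\bar\tau,$$
which is absurd. So $\delta\bar\tau=0$, and consequently $\delta(A)\ne0$.

The field $L$ has transcendence degree two. Choose a homogeneous $b\in L\cap\operatorname{gr}B$ algebraically independent of $\bar\tau$. Then $f_0=b^n/\bar\tau^{\deg_sb}$ is a non-constant element of $A\cap L$.

The inclusion $A\subset L[t]$ gives a dominant family of non-constant maps $\mathbb C\to\operatorname{Spec}A$, each landing in a fibre of $f_0$. So some smooth fibre of $f_0$ has a component isomorphic to $\mathbb C$. By the Abhyankar–Moh–Suzuki theorem this component is $V(f)$, where $A=\mathbb C[f,g]$. General members of the family miss $V(f)$, so $f$ is constant on them. Thus $\delta f=0$.

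Write $\delta g=qs^e$ with $0\ne q\in A_a$. From $\delta\bar\tau=0$ we get $\delta s=qs^{e+1}\,\partial_gc/(nc)$. The derivation $E$ preserves $df\wedge dg\wedge ds/a$, and hence so does $\delta$. This says
$$\partial_g\Bigl(\frac qa\Bigr)+\frac{e+1}{n}\,\frac{\partial_gc}{c}\,\frac qa=0.$$
So $\kappa=(q/a)^nc^{e+1}$ lies in $\mathbb C(f)$, and $(\delta g)^n=\kappa\,\bar\tau^{e}a^n/c$. Comparing degrees in $t$ and using $c^2\mid a^n$, we find
$$n(\deg_tg-1)=\deg_tg\cdot\deg_g(a^n/c)\ge\deg_tg\cdot\tfrac n2\deg_ga.$$
Hence $\deg_ga\le1$. As the rank is three, $\deg_ga=1$. By Lemma 4.3(1) we may change $g$ so that $a=gP(f)$. Again because the rank is three, $P$ is non-constant. ∎

If $\deg P\ge2$, then $V(g)$ is the only component of multiplicity one that meets all the others. So $\mathbb Cg$ and $\mathbb C[f]$ are determined by $A$. If $\deg P=1$, we may take $a=fg$, and we call $A$ a *cross*.

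## 5. Local slice constructions

### 5.1. Seeds

A kernel $A$ *lies over* $f$ if $A=\mathbb C[f,g]$ and
$$df\wedge dg\wedge dr=gP(f)\,\omega\ne0$$
for some $g$ and some $r\in B$. We call $(g,r)$ a *seed* with *multiplier* $P$. Put $m=m_g$, $K=\mathbb C(f)$ and $W=K\otimes_{\mathbb C[f]}B$.

If $m\ge2$, then $a=gP_A(f)$, and we put $r_0=s$. If $m=1$, then $a=P_A(f)$, and we put $r_0=gs$. In both cases the seeds with first entry $g$ are given by
$$r=Q(f)r_0+q,\qquad Q\ne0,\quad q\in A. \tag{7}$$
Their multiplier is $QP_A$, up to a scalar. The seed is *minimal* if $Q$ is constant.

The minimal polynomial $\phi$ of $r$ modulo $g$ has coefficients in $\mathbb C[f]$. For $m\ge2$ this follows from Corollary 4.2, and for $m=1$ it is clear. Put $h=\phi(r)/g$. As $D(h)$ is non-zero modulo $g$, the criterion of §3 gives $W=K[g,h,r]$, and $\deg\phi=m$. We call the hypersurface ring
$$M=\mathbb C[f,g,h,r],\qquad gh=\phi(f,r),$$
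the *model* of the seed. We have $df\wedge dh\wedge dr=-hP\omega$, and the local slice construction produces the kernel $A_1=B\cap K[h]$.

**Lemma 5.1.** *Without changing $A_1$, we can choose the seed so that $(h,r)$ is a seed of $A_1$. No change is needed if the seed is minimal, or if $m\ge2$ and $r$ is non-constant modulo every $f-c$.*

*Proof.* Starting from $h$, subtract a constant and divide by some $f-c$ as long as possible. Each step divides $df\wedge dh$, so the process stops. We obtain $A_1=\mathbb C[f,h_1]$ with $h=Q_1(f)h_1+Q_0(f)$.

If $m=1$, take $r=gh_1$. For a minimal seed, $D(h)$ generates the plinth ideal, so $Q_1$ is already constant.

Let $m\ge2$. Apply the same process to $r$. It does not change $K[h]$, and it does nothing to a minimal seed. Afterwards no $f-c$ divides $\phi(r)$, so $h$ is prime in $A_1$. Since $m_h=m\ge2$, (2) and Lemma 4.3(1) show that $Q_1$ is constant. ∎

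In this situation we call $A$ and $A_1$ *adjacent over $f$*. The two seeds have the same model and opposite multipliers. A sequence of successively adjacent kernels is a *chain over $f$*. The number $m$ is constant along it.

Let $A$ have rank two, with $a\in\mathbb C[f]$ and $B=\mathbb C[f,y,z]$. By the Jung–van der Kulk theorem over $K$, there are $g=g_0,\dots,g_k=y$ with $W=K[g_i,g_{i+1}]$. The kernels $B\cap K[g_i]$ form a chain over $f$ from $A$ to $\mathbb C[f,y]$. So $A$ is accessible.

For $c\in\mathbb C$ write $m_c(A)=m_{f-c}$. Suppose a seed has $P(c)=0$. By Corollary 4.2, the elements of its model restrict to polynomials on $Z_{f-c}\simeq\mathbb C$. (If $P_A(c)\ne0$, read this curve as the $g$-line.) We write $\deg$ for their degrees there. Thus $m_c(A)=\deg g$, and for adjacent kernels
$$m_c(A)+m_c(A_1)=\deg g+\deg h=m\deg r. \tag{8}$$

**Lemma 5.2.** *Let $A$ and $A'$ be joined by a chain of length $k$ over $f$, with $m\ge2$.*

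1. *$\gcd(m_c(A),m)=\gcd(m_c(A'),m)$. If all multipliers along the chain vanish at $c$, then $m_c(A')\equiv(-1)^km_c(A)\pmod m$.*
2. *Let $(g,r)$ and $(g',r')$ be seeds of $A$ and $A'$. The minimal polynomials of $r/P$ modulo $g$ and of $(-1)^kr'/P'$ modulo $g'$ differ by a translation by an element of $K$.*

*Proof.* In a step with $P(c)\ne0$, both values of $m_c$ are $1$. In the other steps use (8). For 2, changing the seed of a kernel changes $r/P$ by an element of $K[g]$, and each step changes the sign of $P$. ∎

### 5.2. Terminal kernels

The descent in this subsection extends that of Sathaye [Sa], and its equivariant form in [KR], from planes to Danielewski surfaces.

Fix $c$ and a seed with $P(c)=0$. Let $v$ be the $(f-c)$-adic valuation of its model $M$. It is the Gauss valuation in the variables $g,r$. The ring $M\otimes\mathbb C[f]_{(f-c)}$ equals $\{b\in W:v(b)\ge0\}$. Hence $v$ determines:

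- the surface $S=\operatorname{Spec}M/(f-c)$, given by $gh=\phi(c,r)$;
- the curve $C\subset S$ onto which $\{f=c\}\subset\mathbb C^3$ is contracted;
- the function $\deg$ on $\mathcal O(S)$.

There are two cases in (7).

If $Q(c)\ne0$, then $v$ depends only on $A$, and we denote it by $v_A$. Here $g$ does not generate the function field of $C$, because $\deg\phi_{f-c}\ge2$.

If $Q(c)=0$, then $r=q(c,g)$ on $C$, so $g$ does generate that field. Moreover $(g,(r-q(c,g))/(f-c))$ is a seed with multiplier $P/(f-c)$. Its valuation is the order of vanishing along $C\subset\operatorname{Spec}M$. It depends only on $v$, and we denote it by $v^+$.

In general, let $v_A$ be the valuation of a minimal seed. Applying $v\mapsto v^+$ exactly $\operatorname{ord}_cP-\operatorname{ord}_cP_A$ times leads from any seed of $A$ to $v_A$.

Call the kernels of non-zero LNDs of $\mathcal O(S)$ *vertices*. Given a presentation $gh=\phi(r)$ of $S$, the *neighbours* of the vertex $\mathbb C[g]$ are the rings $\mathbb C[h_q]$, where
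$$h_q=\phi(r+gq)/g,\qquad q\in\mathbb C[g].$$
They do not depend on the presentation. For $m\ge2$, the vertex determines $g$ up to a scalar and $r$ up to $\mathbb C^*r+\mathbb C[g]$. For $m=1$, the neighbours are generated by the coordinates complementary to $g$.

Daigle's transitivity theorem [Da1] says that this graph is connected for every non-constant $\phi$. The degree of a vertex is the degree of a generator.

We call $A$ *terminal at $c$* if $P_A(c)=0$ and, on the surface of $v_A$, no neighbour of $\mathbb C[g]$ has smaller degree. By (8), this means that $m\deg r\ge2\deg g$ for all minimal seeds $(g,r)$.

**Lemma 5.3.** *If $A$ is terminal at $c$, every vertex is reached from $\mathbb C[g]$ by a path along which the degree never decreases.*

*Proof.* Call such paths rising. We show, by induction on the length of a rising path, that every neighbour of its end is again the end of a rising path. Connectedness then gives the lemma. For length zero this is the hypothesis.

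Let the path end with $\mathbb C[g''],\mathbb C[g']$, where $g'g''=\phi(r)$. Then $m\deg r\le2\deg g'$. Consider a neighbour $h_q=\phi(r+g'q)/g'$. If $\deg h_q\ge\deg g'$, extend the path.

Otherwise $m\deg(r+g'q)<2\deg g'$, and so $m\deg(g'q)\le2\deg g'$. This leaves three possibilities:

- $q=0$;
- $m=1$, and $q$ is at most linear in $g'$;
- $m=2$, and $q$ is a non-zero constant.

In each case $\mathbb C[h_q]$ equals $\mathbb C[g'']$ or is a neighbour of it. In the last case, normalize $\phi=r^2+\kappa$ and use $g''h_q=(g''+qr)^2+q^2\kappa$. Now apply the induction hypothesis. ∎

**Proposition 5.4.** *Let $A$ be terminal at $c$, and let $A'$ be joined to $A$ by a chain over $f$. Then $\operatorname{ord}_cP_{A'}\ge\operatorname{ord}_cP_A$. If equality holds, then $v_{A'}=v_A$.*

*Proof.* We show along the chain that $v_A$ arises from $v_{A'}$ by applying $v\mapsto v^+$ exactly $\operatorname{ord}_cP_{A'}-\operatorname{ord}_cP_A\ge0$ times.

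Suppose this holds for $A'$. Let $A''$ be adjacent to $A'$ through seeds with multiplier $\pm P$ and valuation $v$. Then $v_A$ arises from $v$ in $i=\operatorname{ord}_cP-\operatorname{ord}_cP_A$ steps, and $v_{A''}$ arises in $i''=\operatorname{ord}_cP-\operatorname{ord}_cP_{A''}$ steps.

If $i''>i$, then $v_A$ is the valuation of a seed $(g'',r'')$ of $A''$ with $Q(c)=0$. So $g''$ generates the function field of $C$, while $g$ does not. Hence $\deg g''<\deg g$, contrary to Lemma 5.3. Thus $i''\le i$, as required. ∎

### 5.3. Crosses

A cross lies over both $f$ and $g$. Normalize it by $df\wedge dg\wedge ds=fg\,\omega$. Let $k_f$ and $k_g$ be the least degrees of elements of $s+A$ on $Z_f$ and on $Z_g$. We say *terminal over $f$* for terminal at $f=0$. Then
$$\text{terminal over }f\iff m_gk_f\ge2m_f,\qquad\text{terminal over }g\iff m_fk_g\ge2m_g. \tag{9}$$
So $k_fk_g\ge4$ if both conditions hold, and $k_fk_g<4$ if both fail.

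**Lemma 5.5.** *Let $A=\mathbb C[f,g]$ and $A'=\mathbb C[f,g']$ be crosses joined by a chain over $f$. Assume that $A$ is terminal over $f$ and that $\gcd(m_f,m_g)=1$.*

1. *$k_f(A')\ge k_f(A)$ and $k_{g'}(A')=k_g(A)$.*
2. *If $A'$ is also terminal over $f$, an automorphism of $B$ maps $A$ onto $A'$.*

*Proof.* By Proposition 5.4, all multipliers along the chain vanish at $0$, and $v_{A'}=v_A$. So we may assume $df\wedge dg'\wedge ds'=fg'\omega$, and both crosses give vertices on one surface $S$. Put $m=m_g$, and let $k$ be the length of the chain.

(1) The number $mk_f$ is the degree of the vertex plus the least degree of a neighbour. Suppose the two vertices differ. By Lemma 5.3, $\deg g'$ is at least the least degree of a neighbour of $\mathbb C[g]$, and every neighbour of $\mathbb C[g']$ has degree at least $\deg g$. This gives the inequality.

By Lemma 5.2(2),
$$\phi_{g'}(X)=\pm\phi_g\bigl((-1)^kX+\beta\bigr). \tag{10}$$
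Comparing coefficients of $X^{m-1}$ gives $\beta\in\mathbb C[f]$. Hence $k_{g'}=k_g$.

(2) Lemma 5.3, applied to both crosses, gives $\deg g'=\deg g=m_f$. No neighbour of $\mathbb C[g]$ has this degree. Indeed, $m\deg r=2m_f$ forces $m=2$ and $\deg r=\deg g$. Subtracting a multiple of $g$ from $r$ would then violate terminality.

So the two vertices coincide, and we scale $g'$ so that $g'=g$ on $S$. The identity
$$df\wedge dg\wedge ds/g=df\wedge dg'\wedge ds'/g'$$
gives $dg\wedge ds=dg\wedge ds'$ on $S$. After subtracting a polynomial in $g'$ from $s'$, we have $s'=s$ on $S$. Then the two crosses have the same $\phi_f$, and $\phi_{g'}\equiv\phi_g$ modulo $f$.

By Lemma 5.2(1), $m_f\equiv(-1)^km_f\pmod m$. So $k$ is even or $m=2$. In either case (10) can be written as $\phi_{g'}(X)=\phi_g(X+\beta)$ with $\beta\in\mathbb C[f]$. Necessarily $\beta(0)=0$. Replacing $s'$ by $s'+\beta$, we get $\phi_{g'}=\phi_g$ without changing $\phi_f$.

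Now $B$ consists of the elements of $\mathbb C[f^{\pm1},g^{\pm1},s]$ with non-negative order along $f$ and $g$. The order along $g$ is the $g$-adic valuation of $K[g,s,\phi_g(s)/g]$, so it is determined by $\phi_g$. Likewise the order along $f$ is determined by $\phi_f$. Hence $(f,g,s)\mapsto(f,g',s')$ defines an automorphism of $B$. ∎

**Proposition 5.6.** *An accessible cross is not terminal over both $f$ and $g$.*

*Proof.* Suppose that $A_0$ is a counterexample. Follow a path from $A_0$ to its first kernel of rank at most two. By the remark after Proposition 4.4, the ring $\mathbb C[f]$ can change only at crosses.

We obtain crosses $A_0,\dots,A_N$, a kernel $A_{N+1}$ of rank at most two, and chains from $A_i$ to $A_{i+1}$ over polynomials $f_i$. Choose all these data, including $A_0$, with $N$ minimal. Then $\mathbb C[f_i]\ne\mathbb C[f_{i+1}]$.

Since $m\ge2$ along the last chain, $P_{A_{N+1}}$ is constant. Going backwards with Lemma 5.2(1), we see that $m_f$ and $m_g$ are coprime for each of the crosses.

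We claim that $A_i$ is terminal over $f_i$ and has $k_fk_g\ge4$. This holds for $i=0$. Suppose it holds for some $i<N$.

If $A_{i+1}$ were terminal over $f_i$, the automorphism of Lemma 5.5(2), applied to $A_0,\dots,A_i$, would give data with smaller $N$. So it is not. By Lemma 5.5(1), $A_{i+1}$ has $k_fk_g\ge4$. By (9) it is therefore terminal over $f_{i+1}$.

Thus $A_N$ is terminal over $f_N$. As $P_{A_{N+1}}$ is constant, this contradicts Proposition 5.4. ∎

## 6. Structure theorems for $\operatorname{Cent}(\mathbf u)$

### 6.1. The group $R$

Let $A$ have rank two or three, so that $a=P(f)$ or $a=gP(f)$ with $P$ non-constant. Translate $f$ so that the roots of $P$ have sum zero.

An automorphism $\gamma$ preserving $A$ preserves $\operatorname{div}(a)$ and $\mathbb Cs+A$. In rank three it also preserves $V(g)$. This follows from the remark after Proposition 4.4 and, for a cross, from Lemma 4.3(2). Hence
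$$\gamma f=\lambda_1f,\qquad\gamma g=\lambda_2g+q(f),\qquad\gamma s\in\lambda_3s+A, \tag{11}$$
with $q=0$ in rank three. Such a $\gamma$ commutes with $\mathbf u$ if and only if $\gamma(da)=\lambda_3\,da$.

*Proof of Theorem 2.1(1)–(3).* Consider $\lambda=(\lambda_1,\lambda_2)\colon\operatorname{Cent}(\mathbf u)\to(\mathbb C^*)^2$. An element of its kernel is unipotent on $A$. So it fixes $a$ and has $\lambda_3=1$, and it is therefore unipotent on $B\subset A_a[s]$. Thus $\ker\lambda=\operatorname{Cent}(\mathbf u)_u$, and $\lambda$ embeds $R$. In rank three, $\ker\lambda$ acts trivially on $A$, so it equals $\operatorname{Exp}(AD)$ by [St, §5.1].

(1) Let $G$ be a reductive subgroup. By (11), $G$ and $R$ preserve a common weighted degree on $A[s]$ with positive weights. Since $a$ is a semi-invariant, they generate a group acting locally finitely on $B$. So they lie in an algebraic subgroup $H=(H\cap\ker\lambda)\rtimes R$ of $\operatorname{Cent}(\mathbf u)$. By Mostow's theorem, $G$ is conjugate in $H$ to a subgroup of the Levi factor $R$.

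(2) Choose $g$ and $s$ semi-invariant under $R$. A non-trivial one-parameter subgroup of $R$ defines a grading $|\cdot|$ of $B$ with $|s|=|d|+|a|$. The prime factors of $a$ are homogeneous.

For a factor $p=f-c$, the polynomial $\phi_p\in\mathbb C[g][X]$ is homogeneous, monic, irreducible and of degree at least two. Its constant term shows that $|s|$ is a non-negative multiple of $|g|$. If $|s|=0\ne|g|$, then $\phi_p\in\mathbb C[X]$, which is impossible. So $|s|$ and $|g|$ have the same sign, or both vanish.

If both vanish, then $|f|\neq0$, and this contradicts $|d|+|a|=0$. Hence $\lambda(R)$ does not contain $\mathbb C^*\times\{1\}$.

(3) Suppose that $R$ is infinite, and take a grading as above. The same argument for the factor $g$ of $a$ shows that $|f|$ and $|s|$ have the same sign. So we may assume that $|f|,|g|,|s|$ are positive. By Corollary 4.2(1), a homogeneous $b\notin A$ satisfies
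$$|b|\ge\deg_sb\cdot\bigl(|s|-|a|/2\bigr)>0.$$

So $B$ is positively graded, with only constants in degree zero. It then has a homogeneous coordinate system, and every non-zero homogeneous element of least positive degree is a variable. The LND $dD$ has degree zero, so it kills such an element. This contradicts rank three. ∎

### 6.2. All these groups occur

**Lemma 6.1.** *Let a finite group $G\subset\operatorname{Aut}(\mathbb C^3)$ preserve a kernel $A=\mathbb C[f,g]$ of rank at least two. Suppose that it acts faithfully and diagonally on $f,g$. Then $R\simeq G$ for a suitable $\mathbf u=\operatorname{Exp}(dD)$.*

*Proof.* Choose a monomial $d_0$ in $f,g$ such that $d_0a$ has character $\lambda_3$. For general affine-linear $l_1,\dots,l_4\in A$ and large $N$, put
$$d=d_0\prod_{j=1}^4\prod_{\gamma\in G}\gamma(l_j)^{N+j}.$$
Then $G\subset\operatorname{Cent}(\mathbf u)$.

An element of $\operatorname{Cent}(\mathbf u)$ preserves $\operatorname{div}(da)$, so it sends each $l_j$ to a multiple of some $\gamma_j(l_j)$. Its restriction to $A$ is therefore affine. The forms $l_1,l_2,l_3$ leave finitely many possibilities, and a general $l_4$ excludes those outside $G$. So $\lambda(\operatorname{Cent}(\mathbf u))=\lambda(G)$. ∎

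*Proof of Theorem 2.1(4).* Let $\mu_n$ be the group of $n$-th roots of unity. A finite subgroup of $(\mathbb C^*)^2$ lies in some $\mu_n^2$ with $n\ge3$. An infinite proper closed subgroup is isomorphic to some $\mathbb C^*\times\mu_n$.

For $m\ge2$, the LND $D=x\partial_y+my^{m-1}\partial_z$ has kernel $\mathbb C[x,F]$, where $F=xz-y^m$. Here $a=x$ and $s=y$, so the rank is two. Let $(\alpha,\beta)\in(\mathbb C^*)^2$ act by
$$(x,y,z)\mapsto(\alpha x,\ \beta y,\ \alpha^{-1}\beta^mz).$$

*Rank two.* Take $m=n+1$. Then $\mu_n^2$ acts faithfully on $x,F$, and Lemma 6.1 gives all its subgroups.

Next take $d=x^{n-1}F$. The centralizer contains $\{(\alpha\beta)^n=1\}\simeq\mathbb C^*\times\mu_n$. Conversely, an element of the centralizer rescales $x$ and $F$ and satisfies $\lambda_1^n\lambda_2=\lambda_3$. The congruence $F\equiv-y^m$ modulo $x$ gives $\lambda_2=\lambda_3^m$. So $(\lambda_1\lambda_3)^n=1$, and $R\simeq\mathbb C^*\times\mu_n$.

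*Rank three.* Take $m=n-1$. Following the pattern of Freudenburg's examples [Fr1], put
$$r=x^n+Fy,\qquad h=(r^m+F^n)/x.$$
Then $(x,r)$ is a seed over $F$ with multiplier $\pm F$. Modulo $F$ we have $r=x^n$ and $h=x^{nm-1}$. By Lemma 5.1, $\mathbb C[F,h]$ is a kernel with seed $(h,r)$.

For this kernel $m_h=m\ge2$ and $m_F\ge nm-1\ge2$. By (2) its plinth ideal is $(Fh)$, so its rank is three. The group $\mu_n^2$ acts by $(F,h)\mapsto(\beta^{-1}F,\alpha^{-1}h)$, and Lemma 6.1 applies. ∎

### 6.3. Linearization

**Lemma 6.2.** *Let a reductive group $G$ preserve $\mathbb C[f]$ and a kernel $A$ over $f$. Suppose that $P_A(c)=0$ and that $A$ is not terminal at $c$. Then $A$ is adjacent over $f$ to a $G$-stable kernel $A_1$ with $P_{A_1}\mid P_A$ and $m_c(A_1)<m_c(A)$.*

*Proof.* We may take $g$ semi-invariant. This is automatic for $m\ge2$, and follows from complete reducibility for $m=1$.

The orbit of $c$ is a finite set of roots of $P_A$. Let $V\subset\mathbb Cr_0+A$ be the subspace of elements $r$ satisfying $m\deg r<2\deg g$ at every point of this orbit. It is $G$-stable.

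At each point of the orbit, some element of $r_0+\mathbb C[g]$ satisfies the inequality. Interpolating in $f$ shows that $V\not\subset A$. So $V\cap A$ has codimension one in $V$, and there is a semi-invariant $r\in V\setminus A$.

The pair $(g,r)$ is a minimal seed. The element $\phi(r)$ generates the $G$-stable ideal $\mathbb C[f,r]\cap gB$, so $h$ is a semi-invariant. Take $A_1=\mathbb C[f,h]$, and use Lemma 5.1 and (8). ∎

*Proof of Theorem 2.2.* Let $G$ be the reductive group. We first describe a reduction procedure.

Suppose that $G$ preserves $\mathbb C[f]$ and that a chain over $f$ joins $A$ to a kernel $A_*$, not necessarily $G$-stable. If $\operatorname{ord}_cP_A>\operatorname{ord}_cP_{A_*}$, then $A$ is not terminal at $c$, by Proposition 5.4. Lemma 6.2 lowers $m_c$ without raising any order of $P_A$. Repeating this for one $c$ after another, we reach a $G$-stable kernel $A'$ over $f$ with $P_{A'}\mid P_{A_*}$.

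Let $A$ have rank three and not be a cross. By (11), $G$ preserves $\mathbb C[f]$. A path from $A$ to rank one stays over $f$ until it reaches a kernel $A_*$ with $\deg P_{A_*}\le1$. The procedure gives a $G$-stable accessible kernel that is a cross or has rank two.

Let $A$ be a cross. By (11), $G$ preserves both $\mathbb C[f]$ and $\mathbb C[g]$. By Proposition 5.6, Lemma 6.2 applies over one of them. It gives a $G$-stable kernel of rank two, or a $G$-stable accessible cross with smaller $m_f+m_g$. By induction we reach rank two.

Let $A$ have rank two, with $a\in\mathbb C[f]$. By §5.1, a chain over $f$ joins $A$ to a kernel of rank one. The procedure gives a $G$-stable kernel $\mathbb C[f,g]$ with $B=\mathbb C[f,g,s]$. By complete reducibility we can choose $f,g,s$ semi-invariant. So $G$ is diagonal in these coordinates.

Finally, if $A$ has rank one, then $B=A[s]$. Linearize the action on $A$ by [Kam], and choose $s$ semi-invariant. ∎

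## 7. Applications

*Proof of Corollary 2.3.* A linear finite abelian group is diagonalizable, so it has a semi-invariant variable.

Conversely, let $B=\mathbb C[f,y,z]$, where $f$ is semi-invariant under the finite abelian group $G$. Then $G$ acts semi-linearly on $K[y,z]$, where $K=\mathbb C(f)$.

Consider the subrings $K[g]$ and the spaces $K+Kg+Kh$, where $(g,h)$ runs over the coordinate systems of $K[y,z]$. By the Jung–van der Kulk theorem, their incidence graph is a tree. The group $G$ acts on this tree and preserves the two types of vertices. Being finite, it fixes a vertex.

If it fixes a space $V=K+Kg+Kh$, then it has a $\mathbb C$-eigenvector in $V/K$, because it is abelian. So in either case $G$ preserves $K[g]$ for some variable $g$ of $K[y,z]$.

The kernel $B\cap K[g]$ is $G$-stable and contains $f$, so its rank is at most two. Theorem 2.2 applies. ∎
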